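\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\grad}{grad}

\title{Period integrals of toric hypersurfaces via averages of polytopes}
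\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yamamoto determined the asymptotics of periods of a degenerating hypersurface in a toric variety, for residues of forms with poles of any order, when the degeneration is governed by a unimodular triangulation.
Over sphere cycles the answer is an integral involving a gamma class.
We give a short proof of his theorem in its full generality.
For positive coefficients, Fubini's theorem expresses each period as a derivative of an average of volumes of polytopes, and the gamma class comes from evaluating this average.
Complex coefficients are reached by observing that a period is, up to a negligible error, a polynomial in the logarithms of the coefficients.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:intro}

Abouzaid, Ganatra, Iritani and Sheridan \cite{AGIS} used tropical geometry to explain why the gamma class of the mirror appears in the periods of a degenerating toric Calabi--Yau hypersurface.
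Yamamoto \cite{Yam24} extended their computation to hypersurfaces that need not be Calabi--Yau, and to residues of forms with poles of higher order.
Both proofs cut the cycle into regions according to the dominant monomials, evaluate each region by inclusion--exclusion, and recognize the gamma class after resumming the local integrals.
For complex coefficients, they also correct an approximate cycle by a gradient flow, which has to be estimated in the $C^1$-norm.

In this article we prove Yamamoto's theorem without these steps.
Apart from calculus and Rouch\'e's theorem, we use two classical facts: the volume of a polytope is a toric intersection number, and the Dirichlet integral is a ratio of gamma functions.

\subsection{Main result}\label{sc:main}

The setting is that of \cite[Section 1.1]{Yam24}.
Let $M$ and $N$ be dual lattices of rank $d+1$, where $d\geq 1$.
Fix dual bases, which give coordinates $z_0,\dots,z_d$ on the torus $N_{\bC^*}$ and orientations of $M_\bR$ and $N_\bR$.
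Let $\Delta\subset M_\bR$ be a full-dimensional lattice polytope, put $A:=\Delta\cap M$, and fix a point $w\in A\cap\Int(\Delta)$.
We study the Laurent polynomials
\[
f_t=\sum_{m\in A}k_m(t)\,z^m,\qquad
k_m(t)=c_mt^{\lambda_m}+(\text{higher order terms}),\quad c_m\in\bC^*,
\]
where the $k_m$ are convergent Puiseux series and $t>0$ is small.
The standing assumption is that $m\mapsto\lambda_m$ extends to a strictly convex piecewise affine function on a unimodular triangulation $\scrT$ of $\Delta$.
Thus, with $\mu_m(n):=\lambda_m+\la m,n\ra$, the sets
\begin{equation}\label{eq:dual}
\Big\{m\in A \Bigm| \mu_m(n)=\min_{m'\in A}\mu_{m'}(n)\Big\}\qquad(n\in N_\bR)
\end{equation}
are exactly the vertex sets of the simplices of $\scrT$.
Let $Z_t$ be the closure of $\{f_t=0\}$ in the toric variety of a simplicial refinement of the normal fan of $\Delta$.
All our cycles lie in the torus, so the compactification will play no role.

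For an integer $l\geq1$ and $v\in M\cap\Int(l\Delta)$, let $\tau_v$ be the smallest simplex of $\scrT$ containing $v/l$.
By unimodularity, $v=\sum_m p_m m$ for a unique $p\in\bZ_{\geq0}^A$ whose entries sum to $l$ and whose support is the vertex set of $\tau_v$.
The integrands are
\[
\Omega_t^{l,v}:=\Res\omega_t^{l,v},\qquad
\omega_t^{l,v}:=\frac{\prod_{m\in A}(k_m(t)z^m)^{p_m}}{f_t^{\,l}}\bigwedge_{i=0}^d\frac{dz_i}{z_i}.
\]
The Poincar\'e residue is characterized by $\int_C\Res\omega=\frac1{2\pi\ii}\int_{\operatorname{Tube}(C)}\omega$; see \cite[Section 8]{Gri69}.
Here the tube is swept out by the boundaries of small holomorphic discs meeting the hypersurface transversally at the points of $C$, and it is oriented with the circle first.

The sphere cycles go back to Mikhalkin \cite{Mik04}.
Write the equation $f_t=0$ as
\begin{equation}\label{eq:a}
\sum_{m\in A\setminus\{w\}}a_mz^{m-w}=1,\qquad a_m:=-k_m(t)/k_w(t).
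\end{equation}
Choose a branch of $\log(-c_m/c_w)$ for each $m\neq w$.
It determines a branch of $\log a_m$.
If each $a_m$ is replaced by $|c_m/c_w|\,t^{\lambda_m-\lambda_w}$, the positive real solutions of \eqref{eq:a} form a $d$-sphere.
As in \cite[Section 5]{Yam24}, we identify $N_{\bR_{>0}}$ with $N_\bR$ by $z=t^n$, and orient the sphere by contracting $dn_0\wedge\dots\wedge dn_d$ with the \emph{inward} normal.
Now move the logarithms of the coefficients linearly from these real values to $\log a_m$.
The parallel transport of the sphere is the cycle $C_t^w$ in $Z_t$.

Let $A_w$ be the set of vertices joined to $w$ by an edge of $\scrT$.
The cones $\bR_{\geq0}(\tau-w)$ with $w\in\tau\in\scrT$ form a fan $\Sigma_w$.
It defines a smooth projective toric variety $Y_w$ of dimension $d+1$, with one toric divisor $D_m$ for each $m\in A_w$.
In $H^*(Y_w,\bR)$ we put
\begin{gather*}
\omega_\lambda:=\sum_{m\in A_w}(\lambda_m-\lambda_w)D_m,\qquad
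\sigma:=\sum_{m\in A_w}D_m,\qquad
\widehat\Gamma_w:=\frac{\prod_{m\in A_w}\Gamma(1+D_m)}{\Gamma(1+\sigma)},\\
E_{v,w}:=\prod_{m\in A_w}\prod_{i=0}^{p_m-1}(D_m+i)\cdot\prod_{i=0}^{p_w-1}(\sigma-i).
\end{gather*}
Functions of cohomology classes are defined by their Taylor series, and complex powers are taken with the chosen branches.

\begin{theorem}[Yamamoto \cite{Yam24}]\label{th:sphere}
There is $\epsilon>0$ such that the following holds as $t\to+0$.
If $\conv(\{w\}\cup\tau_v)\in\scrT$, then
\[
\int_{C_t^w}\Omega_t^{l,v}
=\frac{(-1)^{d+p_w}}{(l-1)!}\int_{Y_w}t^{-\omega_\lambda}
\prod_{m\in A_w}\Big(-\frac{c_m}{c_w}\Big)^{-D_m}E_{v,w}\,\widehat\Gamma_w+O(t^\epsilon).
\]
Otherwise $\int_{C_t^w}\Omega_t^{l,v}=O(t^\epsilon)$.
\end{theorem}

There is a companion statement for tori.
Let $w'\in A_w$, and take $n^\circ\in N_\bR$ for which the set \eqref{eq:dual} is $\{w,w'\}$.
Choose a positively oriented basis $w'-w,\gamma_1,\dots,\gamma_d$ of $M$.
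The points of $Z_t$ with
\begin{equation}\label{eq:torus}
|a_{w'}z^{w'-w}-1|\leq\tfrac12,\qquad |z^{\gamma_j}|=t^{\la\gamma_j,n^\circ\ra}\quad(1\leq j\leq d)
\end{equation}
form a torus $\bT_t^{w,w'}$, which we orient by the coordinates $\arg z^{\gamma_1},\dots,\arg z^{\gamma_d}$.

\begin{theorem}[Yamamoto \cite{Yam24}]\label{th:torus}
There is $\epsilon>0$ such that, as $t\to+0$,
\[
\int_{\bT_t^{w,w'}}\Omega_t^{l,v}=(2\pi\ii)^d\big(\delta_{\tau_v,\{w'\}}-\delta_{\tau_v,\{w\}}\big)+O(t^\epsilon).
\]
\end{theorem}

The case $\tau_v=\{w'\}$ can occur only if $w'\in\Int(\Delta)$.
In \cite{Yam24} the two ends of the edge are then interchanged, which reverses the orientation, so only the value $-(2\pi\ii)^d$ is displayed there.

\subsection{Related work}\label{sc:related}

Both statements are due to Yamamoto; our contribution is the proof of Theorem \ref{th:sphere}.
The proof of Theorem \ref{th:torus} is essentially his, and is included for completeness.
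His later work \cite{Yam26} on lifts of tropical cycles takes Theorem \ref{th:sphere} as an input.

For reflexive $\Delta$, the theorems also follow from Iritani's identification of periods with hypergeometric series \cite{Iri11}.
Han \cite{Han24} treats positive real sections in the complement of an affine hypersurface, by combining the decomposition of \cite{AGIS} with a duality of GKZ systems.
Asakura and Matsubara-Heo \cite{AMH26} study generic degenerations of projective hypersurfaces through connection formulas for GKZ systems.
We use no results on hypergeometric systems.

Several of our ingredients are borrowed.
The map in Lemma \ref{lm:L} is a version of the phase-shifting function of \cite[Section 5.2]{AGIS}.
The idea of giving it an extra parameter to obtain a tube is from \cite[Section 3]{Yam24}.
Toric volume formulas and the Dirichlet integral occur in both papers, and polynomial dependence on phases is used there for the complex volumes of individual polytopes \cite[Section 5.3]{AGIS}.
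Raising the order of a pole by differentiating in the coefficients is standard; see \cite{Bat93}.
Iritani \cite[Example 4.13]{Iri23} computed the volume of the region bounded by the real sphere when $Y_w$ is Fano, by a Laplace transform of oscillatory integrals, and he obtains a period by differentiating such a volume.

The two steps that we have not seen used for this problem are the averaging formula \eqref{eq:average} and the reduction to positive coefficients in Section \ref{sc:end}.
The former is similar in spirit to the Gumbel trick of statistics, which writes the logarithm of a sum of exponentials as the expectation of a randomly perturbed maximum; see \cite{HJ12}.

\subsection{Organization of this article}

Section \ref{sc:prelim} introduces logarithmic coordinates and recalls the volume formula.
In Section \ref{sc:cycles} we write down a tube over the sphere cycle.
Sections \ref{sc:proof1} and \ref{sc:proof2} contain the proofs of Theorems \ref{th:sphere} and \ref{th:torus}.

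\section{Forms and polytopes}\label{sc:prelim}

We set
\[
B:=A\setminus\{w\},\qquad r:=|B|,\qquad T:=-\log t,\qquad b:=(\lambda_m-\lambda_w)_{m\in B}.
\]
The parameter $t$ is always taken sufficiently small.
The exponent $\epsilon>0$ may decrease from one occurrence to the next, so powers of $T$ are absorbed in $O(t^\epsilon)$.

\subsection{Forms in logarithmic coordinates}

We work on the universal cover $N_\bC\to N_{\bC^*}$, $y\mapsto z=e^{-y}$, and write $dy:=dy_0\wedge\dots\wedge dy_d$.
For $\eta\in\bC^B$, define
\[
x_m(y,\eta):=\exp\big(-Tb_m-\eta_m-\la m-w,y\ra\big)\quad(m\in B),\qquad x_w:=-1,\qquad g:=\sum_{m\in B}x_m,
\]
and let $H_\eta\subset N_\bC$ be the hypersurface $\{g(\cdot,\eta)=1\}$.
For every $p\in\bZ_{\geq0}^A$ with $l:=\sum_mp_m\geq1$, put
\[
\varphi_p:=\frac{\prod_{m\in A}x_m^{p_m}}{(g-1)^l}\,dy.
\]
Equation \eqref{eq:a} corresponds to the parameter $\eta(t)$ given by $\eta_m(t):=-\log a_m-Tb_m$.
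It satisfies
\begin{equation}\label{eq:eta}
\eta(t)=\eta^*+O(t^\epsilon),\qquad \eta^*_m:=-\log(-c_m/c_w).
\end{equation}
At $\eta=\eta(t)$ we have $x_m=-k_mz^m/(k_wz^w)$ for all $m\in A$, and $g-1=-f_t/(k_wz^w)$.
Hence
\begin{equation}\label{eq:forms}
\omega_t^{l,v}=(-1)^{d+1}\varphi_p\big|_{\eta=\eta(t)}
\end{equation}
for the vector $p$ attached to $v$.
Fix an open ball $U\subset\bC^B$, centered at $0$ and containing $\eta^*$, and put $U_\bR:=U\cap\bR^B$.
All estimates below are uniform in $\eta\in U$.

Write $\partial_m:=\partial/\partial\eta_m$ for $m\in B$, and $\partial_w:=-\sum_{m\in B}\partial_m$.
Let $(\be_m)_{m\in A}$ be the standard basis of $\bZ^A$.

\begin{lemma}\label{lm:recursion}
For every $m\in A$ one has $(\partial_m+p_m)\varphi_p=l\,\varphi_{p+\be_m}$.
\end{lemma}

\begin{proof}
For $m\in B$ this follows from $\partial_mx_m=\partial_mg=-x_m$.
Summing over $m\in B$ gives $(-\partial_w+l-p_w)\varphi_p=\frac{lg}{g-1}\varphi_p$.
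Therefore $(\partial_w+p_w)\varphi_p=-\frac{l}{g-1}\varphi_p=l\,\varphi_{p+\be_w}$.
\end{proof}

\subsection{Volumes of polytopes}

From now on we put $D_m:=0$ for $m\in B\setminus A_w$.
For $h\in\bR^B$, let
\[
P(h):=\{y\in N_\bR\mid h_m+\la m-w,y\ra\geq0\text{ for all }m\in B\},\qquad
\nu(h):=\int_{Y_w}e^{h\cdot D},
\]
where $h\cdot D:=\sum_{m\in B}h_mD_m$.
The set $P(h)$ is compact because $w\in\Int(\Delta)$, and it increases with each $h_m$.
The function $\nu$ is a homogeneous polynomial of degree $d+1$.
The polytope $\nabla:=P(b)$ is the locus where $\mu_w$ is the smallest of the $\mu_m$.
It is full-dimensional, with normal fan $\Sigma_w$.
Volumes are measured by $dy$.

\begin{lemma}\label{lm:volume}
There is $\kappa>0$, independent of $t$, such that $\vol P(h)=\nu(h)$ whenever $|h_m-Tb_m|\leq\kappa T$ for all $m\in B$.
\end{lemma}

\begin{proof}
By homogeneity we may take $T=1$.
Strict convexity on $\scrT$ amounts to finitely many strict linear inequalities in the $\lambda_m$.
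For small $\kappa$, it therefore persists when $\lambda_m$ is replaced by $\lambda_w+h_m$ for all $m\in B$.
Then $P(h)$ has normal fan $\Sigma_w$, and its facets are given by the inequalities with $m\in A_w$.
So $P(h)$ is the polytope of the ample divisor $h\cdot D$.
The polytope of an ample toric divisor $D$ on a smooth projective toric variety of dimension $d+1$ has volume $D^{d+1}/(d+1)!$ \cite[Section 5.3]{Ful93}.
This formula extends to real coefficients by scaling and continuity.
\end{proof}

\section{Sphere cycles and their tubes}\label{sc:cycles}

Let $\eta\in U_\bR$.
The function $g(\cdot,\eta)$ is convex on $N_\bR$, and tends to infinity at infinity because $w\in\Int(\Delta)$.
At the point $Tn$, for a fixed $n\in\Int(\nabla)$, its value is $O(t^\epsilon)$.
Hence
\[
K_\eta:=\{y\in N_\bR\mid g(y,\eta)\leq1\}
\]
is a convex body with $Tn$ in its interior, and its boundary $S_\eta=H_\eta\cap N_\bR$ is a regular level set of $g$.
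We orient $S_\eta$ by the \emph{outward} normal.
For $m\in B$ we have
\begin{equation}\label{eq:xm0}
x_m(y,0)=t^{(\mu_m-\mu_w)(y/T)},
\end{equation}
so $K_0\subset T\nabla$.
Surface area is monotone under inclusion of convex bodies, so $S_0$ has area $O(T^d)$ for the standard Euclidean metric.

A change in $\eta$ can be compensated by a translation of $y$, as far as the non-negligible monomials are concerned.
The next lemma makes this precise.

\begin{lemma}[cf.\ {\cite[Section 5.2]{AGIS}}]\label{lm:L}
There are $\kappa'>0$ and a smooth, compactly supported map $L\colon N_\bR\to\Hom(\bR^B,N_\bR)$, both independent of $t$, with the following property.
If $n\in\nabla$ and $m\in B$ satisfy $(\mu_m-\mu_w)(n)<\kappa'$, then $\la m-w,L(n)\eta\ra=\eta_m$ for all $\eta$.
\end{lemma}

\begin{proof}
Let $\tau$ run over the $(d+1)$-simplices of $\scrT$ containing $w$.
Define the linear map $L_\tau$ by requiring $\la m-w,L_\tau\eta\ra=\eta_m$ for the $d+1$ vertices $m\neq w$ of $\tau$.
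By \eqref{eq:dual}, the open sets
\[
O_\tau:=\{n\in N_\bR\mid\mu_m(n)>\mu_w(n)\text{ for all }m\in A\setminus\tau\}
\]
cover $\nabla$.
Choose $\rho_\tau\in C_c^\infty(O_\tau)$ with $\sum_\tau\rho_\tau=1$ on $\nabla$, and put $L:=\sum_\tau\rho_\tau L_\tau$.
By compactness there is $\kappa'>0$ such that $\mu_m-\mu_w\geq\kappa'$ on the support of $\rho_\tau$ whenever $m\notin\tau$.
If $(\mu_m-\mu_w)(n)<\kappa'$, then $m$ is a vertex of every $\tau$ with $\rho_\tau(n)\neq0$, and the claim follows.
\end{proof}

Extend $L(n)$ complex linearly.
Let $\bD:=\{\zeta\in\bC\mid|\zeta|\leq1\}$ and $\one:=(1,\dots,1)\in\bR^B$.
For $\eta\in U$, define
\begin{equation}\label{eq:Psi}
\Psi_\eta\colon\bD\times S_0\to N_\bC,\qquad
\Psi_\eta(\zeta,y):=y-L(y/T)(\eta+\zeta\one).
\end{equation}
For $m\in B$, the quotient $x_m(\Psi_\eta(\zeta,y),\eta)/x_m(y,0)$ equals
$\exp\big(\la m-w,L(y/T)(\eta+\zeta\one)\ra-\eta_m\big)$, and so it is bounded.
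By Lemma \ref{lm:L} and \eqref{eq:xm0}, it equals $e^\zeta$ unless $x_m(y,0)\leq t^{\kappa'}$.
Since $g(y,0)=1$ on $S_0$, we obtain, uniformly on $\bD\times S_0$,
\begin{equation}\label{eq:key}
x_m(\Psi_\eta(\zeta,y),\eta)=e^\zeta x_m(y,0)+O(t^\epsilon),\qquad
g(\Psi_\eta(\zeta,y),\eta)=e^\zeta+O(t^\epsilon).
\end{equation}

\begin{proposition}\label{pr:tube}
There is a continuous family of cycles $C_\eta$ in $H_\eta$, for $\eta\in U$, such that:
\begin{enumerate}
\item for $\eta\in U_\bR$, the cycle $C_\eta$ lies in $S_\eta$ and represents its fundamental class;
\item $\Psi_\eta|_{\partial\bD\times S_0}$ is homotopic in $N_\bC\setminus H_\eta$ to a tube over $C_\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\partial\bD$ we have $|e^\zeta-1|\geq3-e>0$.
By \eqref{eq:key} and Rouch\'e's theorem, the holomorphic function $\zeta\mapsto g(\Psi_\eta(\zeta,y),\eta)-1$ has exactly one zero $\zeta_\eta(y)$ in $\bD$.
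This zero is interior and simple, so it depends smoothly on $(y,\eta)$.
Let $C_\eta$ be the cycle $S_0\to H_\eta$, $y\mapsto\Psi_\eta(\zeta_\eta(y),y)$.
Since the zero is simple, the disc $\Psi_\eta(\cdot,y)$ is transverse to $H_\eta$.
Shrinking $\partial\bD$ to a small circle around $\zeta_\eta(y)$ proves (2).

If $\eta$ is real, then $\zeta_\eta(y)$ is real by uniqueness, so $C_\eta$ is a map $S_0\to S_\eta$.
It is the identity for $\eta=0$.
As $U_\bR$ is connected, it has degree one for all $\eta\in U_\bR$, which proves (1).
\end{proof}

We define the periods
\begin{equation}\label{eq:Pi}
\Pi_p(\eta):=\int_{C_\eta}\Res\varphi_p=\frac1{2\pi\ii}\int_{\partial\bD\times S_0}\Psi_\eta^*\varphi_p .
\end{equation}
Under a small change of $\eta$ the tube may be kept fixed.
Thus $\Pi_p$ is holomorphic on $U$, and its derivatives are computed by differentiating $\varphi_p$.

The transport defining $C_t^w$ runs along the segment from $\operatorname{Re}\eta^*$ to $\eta(t)$, which lies in $U$.
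A continuous family of cycles is parallel, and our orientation of the real sphere is opposite to the one in Section \ref{sc:main}.
Hence $-C_{\eta(t)}$ projects to the class of $C_t^w$, and \eqref{eq:forms} gives
\begin{equation}\label{eq:compare}
\int_{C_t^w}\Omega_t^{l,v}=(-1)^d\,\Pi_p(\eta(t)).
\end{equation}

\begin{remark}
The definition of $C_t^w$ presupposes that the hypersurfaces met during the transport are non-degenerate.
This holds for all $\eta\in U$.
Indeed, let $F$ be a face of $\Delta$ and let $y\in N_\bC$.
Since strict convexity is an open condition, the terms $x_m$ $(m\in F\cap A)$ within a factor $t^\epsilon$ of the largest one are indexed by the vertices of a simplex of $\scrT$.
Their vectors $(1,m)$ are linearly independent, so $\sum_{m\in F\cap A}x_m\cdot(1,m)\neq0$.
\end{remark}

\section{Proof of Theorem \ref{th:sphere}}\label{sc:proof1}

We first show that $\Pi_p$ is close to a polynomial on $U$.
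On $U_\bR$, we then write $\Pi_p$ as a derivative of a real integral, and evaluate that integral.
Comparing the two descriptions determines the polynomial.

\subsection{Approximation by a polynomial}

\begin{lemma}\label{lm:poly}
There are polynomials $Q_t$ of degree at most $d$ such that $\Pi_p(\eta)=Q_t(\eta)+O(t^\epsilon)$ on $U$.
\end{lemma}

\begin{proof}
Let $dS$ be the area form of $S_0$, and write $\Psi_\eta^*dy=J\,d\zeta\wedge dS$.
By \eqref{eq:Psi}, the derivative of $\Psi_\eta$ in $\zeta$ is independent of $\eta$, and its $d$ derivatives along an orthonormal frame of $S_0$ are affine in $\eta$.
All of them are bounded uniformly in $t$.
So $J$ is a polynomial in $\eta$ of degree at most $d$, and $J=O(1)$.
On $\partial\bD\times S_0$, the estimate \eqref{eq:key} gives
\[
\Psi_\eta^*\varphi_p=\bigg(\frac{(-1)^{p_w}\prod_{m\in B}\big(e^\zeta x_m(y,0)\big)^{p_m}}{(e^\zeta-1)^l}+O(t^\epsilon)\bigg)J\,d\zeta\wedge dS.
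\]
The fraction does not depend on $\eta$, so its contribution to \eqref{eq:Pi} is a polynomial of degree at most $d$.
The remainder contributes $O(t^\epsilon)$, because $S_0$ has area $O(T^d)$.
\end{proof}

\subsection{Periods as derivatives of volumes}

For $j\geq0$, consider the smooth function
\[
V_j(\eta):=\frac1{j!}\int_{K_\eta}(1-g)^j\,dy\qquad(\eta\in U_\bR).
\]
Write $(a)_k:=a(a+1)\cdots(a+k-1)$, and define a differential operator with constant coefficients, independent of $t$, by
\[
\cD_p:=\frac1{(l-1)!}\prod_{m\in A}(\partial_m)_{p_m}\prod_{j=1}^r(j-\partial_w).
\]

\begin{lemma}\label{lm:derivative}
One has $\Pi_p=\cD_pV_r$ on $U_\bR$.
\end{lemma}

\begin{proof}
We have $\partial_mg=-x_m$ for $m\in B$, and $\partial_wg=g$.
So $\partial_mg=-x_m$ holds on $S_\eta$ for every $m\in A$.
The first variation formula for the volume $V_0$ and Proposition \ref{pr:tube}(1) give
\[
\partial_mV_0=\int_{S_\eta}\frac{x_m}{|\grad g|}\,dS=\int_{S_\eta}\Res\frac{x_m\,dy}{g-1}=\Pi_{\be_m},
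\]
where $dS$ is now the area form of $S_\eta$.
By Lemma \ref{lm:recursion}, $l\,\Pi_{p+\be_m}=(\partial_m+p_m)\Pi_p$.
Induction on $l$ yields
\[
\Pi_p=\frac1{(l-1)!}\prod_{m\in A}(\partial_m)_{p_m}V_0.
\]
Finally, for $j\geq1$ we have $(j-\partial_w)(1-g)^j=j(1-g)^{j-1}$, and $(1-g)^j$ vanishes on $\partial K_\eta$.
Hence $(j-\partial_w)V_j=V_{j-1}$, and $V_0=\prod_{j=1}^r(j-\partial_w)V_r$.
\end{proof}

\subsection{Averaging over a simplex}

We pass from $V_0$ to $V_r$ because $V_r$ is exactly an average of volumes of polytopes.
Define a polynomial in $\eta$ by
\[
\widehat V(\eta):=\int_{Y_w}e^{(Tb+\eta)\cdot D}\,\frac{\prod_{m\in B}\Gamma(1+D_m)}{\Gamma(1+r+\sigma)}.
\]

\begin{lemma}\label{lm:average}
One has $V_r=\widehat V+O(t^\epsilon)$ on $U_\bR$.
\end{lemma}

\begin{proof}
Put $h:=Tb+\eta$ and $\Lambda:=\{u\in\bR_{>0}^B\mid\sum_mu_m\leq1\}$.
For $y\in N_\bR$, consider the set of $u\in\Lambda$ with $u_m\geq x_m(y,\eta)$ for all $m\in B$.
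It is a simplex of volume $(1-g)^r/r!$ if $y\in K_\eta$, and it is empty otherwise.
For fixed $u$, the same inequalities say that $y\in P(h+\log u)$, where $\log u:=(\log u_m)_{m\in B}$.
By Fubini's theorem,
\begin{equation}\label{eq:average}
V_r(\eta)=\int_\Lambda\vol P(h+\log u)\,du.
\end{equation}

If $u_m\geq t^{\kappa/2}$ for all $m$, then the integrand equals $\nu(h+\log u)$ by Lemma \ref{lm:volume}.
The remaining part of $\Lambda$ has measure $O(t^{\kappa/2})$.
On all of $\Lambda$ we have
\[
\vol P(h+\log u)\leq\vol P(h)=O(T^{d+1}),\qquad
\nu(h+\log u)=O\big((T+|\log u|)^{d+1}\big),
\]
and every power of $|\log u|$ is square integrable on $\Lambda$.
The Cauchy--Schwarz inequality therefore gives
\[
V_r(\eta)=\int_\Lambda\nu(h+\log u)\,du+O(T^{d+1}t^{\kappa/4})
=\int_{Y_w}e^{h\cdot D}\int_\Lambda\prod_{m\in B}u_m^{D_m}\,du+O(t^\epsilon).
\]
The inner integral is Dirichlet's \cite[Section 12.5]{WW27}:
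\[
\int_\Lambda\prod_{m\in B}u_m^{s_m}\,du=\frac{\prod_{m\in B}\Gamma(1+s_m)}{\Gamma(1+r+\sum_{m\in B}s_m)}\qquad(\operatorname{Re}s_m>-1).
\]
Both sides are holomorphic near $s=0$, and their Taylor coefficients agree.
So we may substitute the nilpotent classes $D_m$ for $s_m$, which proves the lemma.
\end{proof}

\subsection{From real to complex coefficients}\label{sc:end}

On $e^{\eta\cdot D}$, the operator $\partial_m$ acts as multiplication by $D_m$ for $m\in B$, and $\partial_w$ acts as multiplication by $-\sigma$.
Since $\Gamma(1+r+\sigma)=\Gamma(1+\sigma)\prod_{j=1}^r(j+\sigma)$, we find
\begin{equation}\label{eq:DV}
\cD_p\widehat V(\eta)=\frac{(-1)^{p_w}}{(l-1)!}\int_{Y_w}t^{-\omega_\lambda}e^{\eta\cdot D}E_p\,\widehat\Gamma_w,
\qquad E_p:=\prod_{m\in B}(D_m)_{p_m}\prod_{i=0}^{p_w-1}(\sigma-i).
\end{equation}

\begin{proposition}\label{pr:uniform}
For every nonzero $p\in\bZ_{\geq0}^A$, one has $\Pi_p=\cD_p\widehat V+O(t^\epsilon)$ on the complex ball $U$.
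\end{proposition}

\begin{proof}
The difference $q_t:=Q_t-\cD_p\widehat V$ is a polynomial of degree at most $d+1$.
By Lemma \ref{lm:poly}, it suffices to show that $\sup_U|q_t|=O(t^\epsilon)$.
Fix a nonzero function $\chi\geq0$ in $C_c^\infty(U_\bR)$.
For polynomials $q$ of degree at most $d+1$, set
\[
\|q\|:=\max_{|\alpha|\leq d+1}\Big|\int_{U_\bR}\chi\,\eta^\alpha q\,d\eta\Big|.
\]
This is a norm, since $\|q\|=0$ implies $\int\chi|q|^2d\eta=0$.
By Lemmas \ref{lm:poly} and \ref{lm:derivative}, we have $q_t=\cD_p(V_r-\widehat V)+O(t^\epsilon)$ on $U_\bR$.
Let $\cD_p^*$ be the formal adjoint of $\cD_p$.
Integration by parts and Lemma \ref{lm:average} give
\[
\int_{U_\bR}\chi\,\eta^\alpha q_t\,d\eta
=\int_{U_\bR}\cD_p^*(\chi\,\eta^\alpha)\,(V_r-\widehat V)\,d\eta+O(t^\epsilon)=O(t^\epsilon).
\]
Thus $\|q_t\|=O(t^\epsilon)$.
The norms $\|q\|$ and $\sup_U|q|$ do not depend on $t$, and they are equivalent because the space of such polynomials is finite-dimensional.
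\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sphere}]
Let $p$ be the vector attached to $v$.
The polynomial \eqref{eq:DV} has coefficients of size $O(T^{d+1})$.
So \eqref{eq:compare}, Proposition \ref{pr:uniform} and \eqref{eq:eta} give
\[
\int_{C_t^w}\Omega_t^{l,v}=(-1)^d\,\cD_p\widehat V(\eta^*)+O(t^\epsilon),
\qquad e^{\eta^*\cdot D}=\prod_{m\in A_w}\Big(-\frac{c_m}{c_w}\Big)^{-D_m}.
\]
If $\conv(\{w\}\cup\tau_v)\in\scrT$, then every vertex $m\neq w$ of $\tau_v$ belongs to $A_w$.
Hence $E_p=E_{v,w}$, and \eqref{eq:DV} is the asserted formula.

Suppose that $\conv(\{w\}\cup\tau_v)\notin\scrT$.
The class $E_p$ is divisible by the product of the $D_m$ over the vertices $m\neq w$ of $\tau_v$.
If one of these vertices is not in $A_w$, its factor is zero.
If all of them are in $A_w$, their rays lie in no common cone of $\Sigma_w$, so the divisors have empty intersection.
In both cases $E_p=0$, and the period is $O(t^\epsilon)$.
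\end{proof}

\section{Proof of Theorem \ref{th:torus}}\label{sc:proof2}

We take $\eta=\eta(t)$, and use $u:=x_{w'}=a_{w'}z^{w'-w}$ and $z^{\gamma_1},\dots,z^{\gamma_d}$ as coordinates on $N_{\bC^*}$.
The conditions \eqref{eq:torus} define a product $X$ of the disc $\{|u-1|\leq1/2\}$ with a $d$-torus.
On $X$ we have $\log_t|z|=n^\circ+O(1/T)$.
Hence $x_m=O(t^\epsilon)$ for $m\neq w,w'$, and $g=u+O(t^\epsilon)$.
By Rouch\'e's theorem, each disc meets $Z_t$ once and transversally.
So $\bT_t^{w,w'}$ is indeed a torus, and $\partial X$ is a tube over it.
In these coordinates,
\[
\omega_t^{l,v}=\frac{\prod_{m\in A}x_m^{p_m}}{(g-1)^l}\,\frac{du}u\wedge\bigwedge_{j=1}^d\frac{dz^{\gamma_j}}{z^{\gamma_j}}.
\]
If $p_m>0$ for some $m\neq w,w'$, the first factor is $O(t^\epsilon)$ on $\partial X$, and so is the period.
Otherwise $p_w+p_{w'}=l$, and up to $O(t^\epsilon)$ the period equals
\[
(2\pi\ii)^d(-1)^{p_w}\Res_{u=1}\frac{u^{p_{w'}-1}\,du}{(u-1)^l}
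=(2\pi\ii)^d(-1)^{p_w}\binom{p_{w'}-1}{l-1}.
\]
This is $(2\pi\ii)^d$ if $p_{w'}=l$, it is $-(2\pi\ii)^d$ if $p_{w'}=0$, and it vanishes if $0<p_{w'}<l$.
The first two cases are $\tau_v=\{w'\}$ and $\tau_v=\{w\}$, respectively.
\qed

\end{document}
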